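\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\z}{\zeta}

\begin{document}

\title[Bergman projection and BMO via Green's formula]
{Bergman projection and BMO in hyperbolic metric -- a short proof via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bergman projection, Bloch space, doubling weight, Green's formula,
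hyperbolic metric, mean oscillation.}
\subjclass[2020]{30H20, 30H30, 30H35}

\begin{abstract}
Pel\'aez and R\"atty\"a showed that, for $1<p<\infty$ and a radial weight $\om$
in the class $\M$, the Bergman projection $P_\om$ is bounded from the space
$\BMO(\Delta)_{\om,p}$ of functions of bounded mean oscillation in the
hyperbolic metric to the Bloch space exactly when $\om$ is doubling.

We give a short and self-contained proof, which also covers $p=1$. The given
function is approximated by a Lipschitz function in the hyperbolic metric, and
Green's formula puts a derivative on the latter. All that is then needed from
the kernel is a bound for the $L^1$-means of its derivative, and Parseval's
identity supplies it.
\end{abstract}

\maketitle

\section{Introduction and main result}

The classical Bergman projection of the unit disc $\D$ maps $L^\infty$ onto the
Bloch space~$\B$ \cite[Chapter~5]{Zhu}, although $\B$ is not contained in
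$L^\infty$. A natural domain which does contain $\B$ is the space of functions
of bounded mean oscillation in the hyperbolic metric \cite{BBCZ,Zhu92}.
Pel\'aez and R\"atty\"a \cite{PR} determined, within a large class of radial
weights, when the weighted projection sends the corresponding weighted space to
$\B$. The purpose of this note is to prove their theorem from first principles.
Some notation is needed to state it.

By a radial weight we mean a function $\om(z)=\om(|z|)\ge0$ which is integrable
on $[0,1)$ and whose tails are all positive. Its tails and moments are
\[
\wh(z)=\int_{|z|}^1\om(t)\,dt,\quad z\in\D,
\qquad\text{and}\qquad
\om_x=\int_0^1t^x\om(t)\,dt,\quad x\ge0.
\]
We write $\om\in\DD$ if $\wh(s)\le C\wh(\frac{1+s}2)$ for some $C$ and all
$0\le s<1$, and $\om\in\M$ if there are $C,K>1$ with $\om_x\ge C\om_{Kx}$ for
all $x\ge1$. We set $\DDD=\DD\cap\M$. Let $dA=dx\,dy/\pi$,
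$\om(E)=\int_E\om\,dA$ and $L^p_\om=L^p(\D,\om\,dA)$. The Bergman projection of
$f\in L^1_\om$ is
\begin{equation}\label{eq:P}
P_\om(f)(z)=\int_\D f(\z)\,k(z\overline\z)\,\om(\z)\,dA(\z),
\qquad\text{where}\quad
k(w)=\sum_{n=0}^\infty\frac{w^n}{2\om_{2n+1}}.
\end{equation}

The hyperbolic distance $\beta$ is given by the length element
$|dz|/(1-|z|^2)$, and $\Delta(z,r)=\{\z:\beta(z,\z)<r\}$. Suppose that
$\om(\Delta(z,r))>0$ for every $z\in\D$, and let $\widehat f_{r,\om}(z)$ be the
mean of $f$ over $\Delta(z,r)$ with respect to $\om\,dA$. For $1\le p<\infty$,
a function $f\in L^p_\om$ belongs to $\BMO(\Delta)_{\om,p,r}$ when
\[
\|f\|_{\om,p,r}=\sup_{z\in\D}\left(\frac1{\om(\Delta(z,r))}
\int_{\Delta(z,r)}|f-\widehat f_{r,\om}(z)|^p\,\om\,dA\right)^{1/p}<\infty.
\]
An analytic function $g$ belongs to $\B$ when
$\|g\|_\B=\sup_{z\in\D}(1-|z|)|g'(z)|<\infty$. These two quantities vanish on
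constants, and boundedness of $P_\om$ refers to them. Since $P_\om(f)(0)$ is
the mean of $f$ over $\D$, nothing changes if they are made into norms by adding
the modulus of that mean and $|g(0)|$, respectively.

\begin{theorem}\label{th:main}
For $1\le p<\infty$ and $\om\in\M$, the three conditions below are equivalent:
\begin{itemize}
\item[\rm(i)] There is $r_0=r_0(\om)>0$ such that the spaces
$\BMO(\Delta)_{\om,p,r}$, $r\ge r_0$, are well defined and coincide, and
$P_\om$ is bounded from this common space $\BMO(\Delta)_{\om,p}$ to $\B$;
\item[\rm(ii)] $P_\om$ is bounded from $L^\infty$ to $\B$;
\item[\rm(iii)] $\om\in\DD$.
\end{itemize}
\end{theorem}

For $p>1$ this is \cite[Theorem~1]{PR}. There the equivalence of (ii) and (iii)
is taken from \cite{PR21}, and the independence of $r$ from \cite{PPR}. The
boundedness in (i) is derived from a description of bounded little Hankel
operators. That description rests on weighted norm estimates for
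$(1-\overline z\z)^Nk(\overline z\z)$, on the boundedness of the maximal Bergman
projection, and on the duality between the Bergman space $A^1_\om$ and $\B$; see
also \cite{PR24}. (We refer throughout to the preprint version of \cite{PR}, and
have not consulted the journal version.)

Hankel operators can be avoided by subtracting a local mean from $f$ and
estimating the derivative of \eqref{eq:P} in absolute value. This produces the
unbounded factor $1+\beta(z,\z)$, which has to be absorbed by off-diagonal decay
of the kernel. Such decay is provided by estimates for modified kernels as in
\cite{PR,DGHY}, or by the recent pointwise bounds in \cite{PRWW,LW}.

In our proof the factor $\beta(z,\z)$ never meets the kernel. The main step,
Proposition~\ref{pr:pairing}, is the inequality
\[
\left|\int_\D f(\z)\,\overline{\z h(\z)}\,\om(\z)\,dA(\z)\right|
\le C\|f\|_{\om,p,r}\int_\D|h(\z)|\,\frac{\wh(\z)}{1-|\z|}\,dA(\z),
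\]
valid for \emph{every} bounded analytic function $h$. It comes from
subharmonicity and one application of Green's formula. For
$h(\z)=k'(\overline z\z)$ the left side is $|P_\om(f)'(z)|$, while the right
side involves only the $L^1$-means of $k'$ on circles. We prove all the
implications in Theorem~\ref{th:main}, together with the facts on weights and
kernels that they require. Citations in the later sections serve only to give
credit, apart from one to the basic geometry of hyperbolic discs.

Integration by parts is a familiar tool in the Sobolev regularity of Bergman
projections; see \cite{Zey} and its references. The fact behind our use of it,
that $k'$ is the kernel induced by the weight $2\int_{|z|}^1t\om(t)\,dt$, is
also exploited in \cite[Section~2]{PRWW}. What we add is the observation that
this tool reduces Theorem~\ref{th:main} to the simplest kernel estimate.

Below, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\om$, $p$ and
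the hyperbolic radii involved, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Integral means of the Bergman kernel}

We start with the properties of weights that will be used. They are known, see
\cite[Lemma~2.1]{Pel} and \cite{PPR,PR21}, and the standard proofs are included
for completeness. Recall from \cite[Chapter~4]{Zhu} that
$|\z-z|\lesssim1-|z|\asymp1-|\z|$ for $\z\in\Delta(z,r)$. Integrating the length
element along a segment gives
\begin{equation}\label{eq:segment}
\beta(z,\z)\le\frac{|z-\z|}{1-\max\{|z|,|\z|\}},\quad z,\z\in\D.
\end{equation}

\begin{letterlemma}\label{le:weights}
Let $\om$ be a radial weight.
\begin{itemize}
\item[\rm(i)] $\om\in\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x>0$. In
this case $\wh(s)\asymp\om_{1/(1-s)}$ for $0\le s<1$.
\item[\rm(ii)] If $\om\in\DDD$, then there is $\gamma>0$ such that
\[
\wh(t)\lesssim\left(\frac{1-t}{1-s}\right)^\gamma\wh(s),\quad0\le s\le t<1.
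\]
\item[\rm(iii)] If $\om\in\DDD$, then there is $r_1=r_1(\om)>0$ such that, for
each $r\ge r_1$,
\[
\om(\Delta(z,r))\asymp(1-|z|)\wh(z)\asymp(1-|\z|)\wh(\z),
\quad z\in\D,\quad\z\in\Delta(z,r).
\]
\end{itemize}
\end{letterlemma}

\begin{proof}
(i). If $\om\in\DD$, then $\wh(t^2)\lesssim\wh(\frac{1+t^2}2)\le\wh(t)$. Since
$\om_x=\int_0^1\wh(u^{1/x})\,du$, it follows that $\om_x\lesssim\om_{2x}$.

Conversely, let $\om_x\le C\om_{2x}$ for all $x>0$. Given $\frac12\le s<1$,
define $x$ by $s^x=\frac1{2C}$, so that $x\asymp1/(1-s)$. Splitting the integral
$\om_{2x}$ at $s$, we get
\[
\frac{\wh(s)}{2C}=s^x\wh(s)\le\om_x\le C\om_{2x}
\le C\bigl(s^x\om_x+\wh(s)\bigr)=\frac{\om_x}2+C\wh(s).
\]
Thus $\wh(s)\asymp\om_x\asymp\om_{1/(1-s)}$, and for $s<\frac12$ the outer
quantities are trivially comparable. Hence
$\wh(s)\lesssim\om_{2/(1-s)}\asymp\wh(\frac{1+s}2)$.

(ii). Iterating the definition of $\M$ gives $\om_y\lesssim(x/y)^\gamma\om_x$
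for $1\le x\le y$, with $\gamma=\log C/\log K$. Now apply (i).

(iii). The second comparison follows from (i). Each circle centred at the origin
meets $\Delta(z,r)$ in a set of length $\lesssim1-|z|$, and so
$\om(\Delta(z,r))\lesssim(1-|z|)\wh(z)$. For the lower bound, use (ii) to fix
$L>1$ such that $s'=1-\frac{1-s}L$ satisfies $\wh(s')\le\frac12\wh(s)$ for all
$s$, and put $r_1=2L+2$. If $z=se^{i\varphi}$ with $s\ge\frac12$, then the set
\[
Q(z)=\{te^{i\theta}:s\le t\le s',\ |\theta-\varphi|\le1-s\}
\]
has $\om(Q(z))\ge(1-s)\wh(s)/(2\pi)$, and $Q(z)\subset\Delta(z,r_1)$ because
$\beta(z,\cdot)\le2L$ on $Q(z)$ by \eqref{eq:segment}. If $|z|<\frac12$, then
$\beta(z,\frac12)<2$, so $\Delta(z,r_1)$ contains $Q(\frac12)$.
\end{proof}

The only kernel estimate we need is a special case of \cite[Theorem~1]{PR16}.
The proof below combines multiplication by $1-w$, which is also the starting
point of \cite[Section~2]{PR}, with the Cauchy--Schwarz argument behind the
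classical inequalities of Carlson and Beurling.

\begin{lemma}\label{le:kernel}
If $\om\in\DD$, then
\[
M_1(s,k')=\frac1{2\pi}\int_0^{2\pi}|k'(se^{i\theta})|\,d\theta
\lesssim\frac1{(1-s)\wh(s)},\quad0\le s<1.
\]
\end{lemma}

\begin{proof}
We have $2(1-w)k'(w)=\sum_{n\ge0}c_nw^n$, where
\[
c_n=\frac{n+1}{\om_{2n+3}}-\frac n{\om_{2n+1}}
=\frac1{\om_{2n+3}}\left(1+\frac{n(\om_{2n+1}-\om_{2n+3})}{\om_{2n+1}}\right).
\]
Since $nt^n(1-t^2)\le2$ on $[0,1]$, Lemma~\ref{le:weights}(i) gives
$n(\om_{2n+1}-\om_{2n+3})\le2\om_{n+1}\lesssim\om_{2n+1}$, and then
$0<c_n\lesssim1/\om_{2n+3}\lesssim1/\om_{n/2}$. As
$\om_{n/2}\ge s^{n/2}\wh(s)$, we obtain $c_n^2s^{n}\lesssim\wh(s)^{-2}$. Apply
the Cauchy--Schwarz inequality to the product of $(1-w)^{-1}$ and $(1-w)k'(w)$
on $|w|=s$. By Parseval's identity,
\[
M_1(s,k')^2\le\frac1{1-s^2}\sum_{n=0}^\infty c_n^2s^{2n}
\lesssim\frac1{(1-s)^2\wh(s)^2}.\qedhere
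\]
\end{proof}

\section{Mean oscillation and Green's formula}

In this section $\om\in\DDD$, $1\le p<\infty$ and $r\ge r_0$, where
$r_0=r_1+1$ and $r_1$ comes from Lemma~\ref{le:weights}(iii). We fix
$f\in\BMO(\Delta)_{\om,p,r}$ and abbreviate $\|f\|=\|f\|_{\om,p,r}$.

The next lemma is a form of the decomposition of $f$ into a part of bounded
oscillation and a part with bounded averages. This goes back to
\cite{BBCZ,Zhu92}, see also \cite{LL}, and its weighted version is
\cite[Theorem~11]{PPR}. We need the first part to be Lipschitz, and McShane's
formula \cite{McS} achieves this at once.

\begin{lemma}\label{le:decomposition}
There is $F:\D\to\C$ such that, for all $z,\z\in\D$,
\begin{align}
|F(z)-F(\z)|&\lesssim\|f\|\,\beta(z,\z),\label{eq:lip}\\
\int_{\Delta(z,r)}|f-F|^p\,\om\,dA&\lesssim\|f\|^p(1-|z|)\wh(z).\label{eq:avg}
\end{align}
Moreover, $\|f\|_{\om,p,R}\lesssim\|f\|$ for each $R\ge r_0$.
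\end{lemma}

\begin{proof}
We may assume that $f$ is real-valued. Write $m=\widehat f_{r,\om}$. If
$\beta(z,\z)\le1$, then $\Delta(z,r-1)$ lies in both $\Delta(z,r)$ and
$\Delta(\z,r)$, and these three discs have comparable measures by
Lemma~\ref{le:weights}(iii). Averaging $|m(z)-m(\z)|\le|f-m(z)|+|f-m(\z)|$ over
$\Delta(z,r-1)$ therefore gives $|m(z)-m(\z)|\le\lambda$, where
$\lambda=C\|f\|$. By cutting geodesics into pieces of length at most one, we get
$|m(z)-m(\z)|\le\lambda(1+\beta(z,\z))$ for all $z,\z\in\D$. Set
\[
F(z)=\inf_{\z\in\D}\bigl(m(\z)+\lambda\beta(z,\z)\bigr).
\]
Then $m-\lambda\le F\le m$, and $|F(z)-F(\z)|\le\lambda\beta(z,\z)$ by the
triangle inequality. In particular $|F-m(z)|\le\lambda(r+1)$ on $\Delta(z,r)$,
which yields \eqref{eq:avg}.

By M\"obius invariance, $\Delta(z,R)$ is covered by a bounded number of discs of
radius $r$ with centres in $\Delta(z,R)$. Hence \eqref{eq:lip}, \eqref{eq:avg}
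and Lemma~\ref{le:weights}(iii) give
\[
\int_{\Delta(z,R)}|f-F(z)|^p\,\om\,dA\lesssim\|f\|^p\,\om(\Delta(z,R)).
\]
Replacing the constant $F(z)$ by the mean $\widehat f_{R,\om}(z)$ costs at most
a factor $2^p$.
\end{proof}

We come to the main step.

\begin{proposition}\label{pr:pairing}
Every bounded analytic function $h$ in $\D$ satisfies
\[
\left|\int_\D f(\z)\,\overline{\z h(\z)}\,\om(\z)\,dA(\z)\right|
\lesssim\|f\|\,I(h),
\qquad\text{where}\quad
I(h)=\int_\D|h(z)|\,\frac{\wh(z)}{1-|z|}\,dA(z).
\]
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma~\ref{le:decomposition}. We treat $f-F$ and $F$
separately. By \eqref{eq:segment}, $\Delta(\z,r)$ contains the Euclidean disc of
centre $\z$ and radius $(1-|\z|)/2$. Since $|h|$ is subharmonic,
\[
|h(\z)|\lesssim\int_{\Delta(\z,r)}\frac{|h(z)|}{(1-|z|)^2}\,dA(z).
\]
Tonelli's theorem, H\"older's inequality, \eqref{eq:avg} and
Lemma~\ref{le:weights}(iii) now show that
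\begin{equation}\label{eq:rough}
\int_\D|f-F||h|\,\om\,dA
\lesssim\int_\D\frac{|h(z)|}{(1-|z|)^2}
\left(\int_{\Delta(z,r)}|f-F|\,\om\,dA\right)dA(z)
\lesssim\|f\|\,I(h).
\end{equation}
Since $I(1)<\infty$ by Lemma~\ref{le:weights}(ii), the case $h=1$ also shows
that $F\in L^1_\om$.

Write $\partial=\frac12(\partial_x-i\partial_y)$. By \eqref{eq:lip}, $F$ is
locally Lipschitz and $|\partial F(z)|\lesssim\|f\|/(1-|z|)$ almost everywhere.
Because $\partial\overline h=0$, Green's formula, applied to the Lipschitz
function $F\overline h$ on the disc $|z|\le t<1$, reads
\[
\frac1{2\pi}\int_0^{2\pi}F(te^{i\theta})\,
\overline{te^{i\theta}h(te^{i\theta})}\,d\theta
=\int_{|z|<t}\partial F(z)\,\overline{h(z)}\,dA(z).
\]
Multiply by $2t\om(t)$ and integrate over $0<t<1$ to get
\[
\left|\int_\D F(\z)\,\overline{\z h(\z)}\,\om(\z)\,dA(\z)\right|
\le2\int_\D|\partial F(z)||h(z)|\,\wh(z)\,dA(z)\lesssim\|f\|\,I(h).
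\]
Together with \eqref{eq:rough}, this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\noindent(iii)$\Rightarrow$(i). Here $\om\in\DDD$. By
Lemmas~\ref{le:weights}(iii) and~\ref{le:decomposition}, the spaces
$\BMO(\Delta)_{\om,p,r}$ with $r\ge r_0$ are well defined and coincide, with
comparable seminorms. Let $f$ belong to this space, and let $z\in\D$ and
$\rho=|z|$. Differentiating \eqref{eq:P}, we find
\[
P_\om(f)'(z)=\int_\D f(\z)\,\overline{\z h(\z)}\,\om(\z)\,dA(\z),
\qquad h(\z)=k'(\overline z\z).
\]
Lemmas~\ref{le:kernel} and~\ref{le:weights}(ii) give
\begin{align*}
I(h)&\le2\int_0^1M_1(\rho t,k')\,\frac{\wh(t)}{1-t}\,dt
\lesssim\int_0^1\frac{\wh(t)}{\wh(\rho t)}\,\frac{dt}{(1-t)(1-\rho t)}\\
&\lesssim\int_0^1\left(\frac{1-t}{1-\rho t}\right)^{\gamma-1}
\frac{dt}{(1-\rho t)^2}=\frac1{\gamma(1-\rho)},
\end{align*}
where the last integral is evaluated by the substitution $u=(1-t)/(1-\rho t)$.
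Thus $\|P_\om(f)\|_\B\lesssim\|f\|_{\om,p,r}$ by Proposition~\ref{pr:pairing}.

\medskip

\noindent(i)$\Rightarrow$(ii). This holds because
$\|f\|_{\om,p,r}\le2\|f\|_{L^\infty}$.

\medskip

\noindent(ii)$\Rightarrow$(iii). We use the standard test on functions with a
single angular frequency, compare \cite[Section~2]{LW}. For $n\ge1$, the
projection of the unimodular function $(\z/|\z|)^n$ is
$(\om_{n+1}/\om_{2n+1})z^n$. Taking $|z|=1-1/n$ shows that $\|z^n\|_\B\ge1/e$,
and therefore $\om_{n+1}\lesssim\om_{2n+1}$. Given $x\ge3$, choose the integer
$n\ge2$ with $n+1\le x<n+2$. Then
\[
\om_x\le\om_{n+1}\lesssim\om_{2n+1}\lesssim\om_{4n+1}\le\om_{2x}.
\]
For $0<x<3$ the estimate $\om_x\lesssim\om_{2x}$ is trivial. Hence $\om\in\DD$
by Lemma~\ref{le:weights}(i).\qed

\end{document}
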